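# Deformation Quantization of Singular Lagrangian Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi:M\to B$ be a proper Lagrangian fibration whose singularities are products of the elliptic, hyperbolic and focus–focus models. We determine the star products on $M$ for which the integrals $\pi^*f$ can be corrected so as to commute. The answer is a linear condition on the restriction of the characteristic class to each fiber, and the class of the symplectic form always satisfies it. This extends the theorem of Reshetikhin and Yakimov from fiber bundles to singular fibrations. At a degenerate singularity quantization can be impossible: we give an integrable pair of polynomials on $\mathbb R^4$ which has no commuting lift for any star product. This answers a question of Garay and van Straten.

## 1. Introduction

A completely integrable system on a symplectic manifold $(M,\omega)$ of dimension $2n$ is described by a *Lagrangian fibration*. By this we mean a smooth map $\pi:M\to B$ to an $n$-dimensional manifold which is a submersion on a dense set and whose algebra of integrals $\pi^*C^\infty(B)$ is Poisson commutative. The fibrations of mechanics nearly always have critical points, for instance at isolated equilibria.

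In deformation quantization [BFFLS] the pointwise product is replaced by a star product $\star$ on $C^\infty(M)[[\hbar]]$. Such products exist [DL, F] and are classified by a characteristic class $\mathrm{cl}(\star)\in[\omega]+\hbar H^2(M)[[\hbar]]$, see [De, GR]. A *quantization of $\pi$* for $\star$ is a unital algebra homomorphism
$$\rho=\pi^*+\hbar\rho^{(1)}+\hbar^2\rho^{(2)}+\dots:\ C^\infty(B)\to (C^\infty(M)[[\hbar]],\star),$$
where the $\rho^{(k)}$ are differential operators along $\pi$. For $\pi=(f_1,\dots,f_n):M\to\mathbb R^n$ this amounts to commuting elements $F_i=f_i+O(\hbar)$. Two questions arise.

1. Does every Lagrangian fibration have a quantization for some star product?
2. For which star products does a given fibration have one?

Reshetikhin and Yakimov [RY] answered both for fiber bundles with fibers $\mathbb R^n/\mathbb Z^k$. A quantization exists exactly when $\mathrm{cl}(\star)$ has a representative vanishing on the fibers. Bressler and Donin [BD, Do] extended the theory to regular, possibly complex, polarizations.

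Less is known in the presence of singularities. Toric systems were quantized in [CPV]. Garay and van Straten [GS] posed Question 1 for the standard product on flat space, in the polynomial, holomorphic and smooth settings. They defined obstructions in a cohomology module $H^2(f)$ and proved that a flat polynomial system $f$ is quantizable if this module is torsion free. Sharygin and Talalaev [ST] interpreted the obstructions in Hochschild cohomology.

We answer Question 2 for all nondegenerate singularities, understood as in Definition 3.1, and show that the answer to Question 1 is negative in general. In Sect. 3.3 we attach to each fiber $L$ a finite dimensional space $\Lambda_L$ and a linear map $\Delta_L:\Lambda_L\to H^2(L,\mathbb R)$. Both are defined by the classical system. An element of $\Lambda_L$ is an infinitesimal displacement of the critical values of the singularities lying on $L$.

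**Theorem 1.1.** *Let $\pi$ be a proper Lagrangian fibration with nondegenerate singularities, or a Lagrangian fiber bundle with arbitrary fibers.*

*(i) A star product $\star$ admits a quantization of $\pi$ if and only if*
$$\mathrm{cl}(\star)|_L\in(\operatorname{Im}\Delta_L)[[\hbar]]\quad\text{for every fiber }L. \tag{1.1}$$

*(ii) Condition (1.1) holds if $\mathrm{cl}(\star)=[\omega]$. In particular $\pi$ can always be quantized.*

*(iii) If no focus–focus block occurs on $L$, then $\Delta_L=0$.*

**Theorem 1.2.** *On $T^*\mathbb R^2$ put $h=xp_x+2yp_y$ and*
$$f_1=(x+y)h-6x^2p_y,\qquad f_2=x^4(y+3x)h^3. \tag{1.2}$$
*These polynomials Poisson commute and define a flat map $\mathbb C^4\to\mathbb C^2$. For any star product near the origin, there are no $F_i=f_i+O(\hbar)$ with $[F_1,F_2]=O(\hbar^5)$. The corrections may be polynomials, analytic or smooth germs, or formal power series, with complex coefficients.*

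**Remark 1.3.** Theorem 1.1 contains the main theorem of [RY]. For a fiber bundle the $\rho^{(k)}$ extend to differential operators on $M$, so $\rho$ exists exactly when $\star$ is equivalent to a product leaving $\pi^*C^\infty(B)$ undeformed. Also, a class vanishing on each fiber has a representative vanishing on each fiber, by a partition of unity on $B$.

Singular fibers can impose conditions which are invisible on the regular ones (Example 5.4). The map (1.2) is not proper, and we do not settle Question 1 for proper maps with degenerate singularities.

Sect. 2 collects the facts on star products that we use. Sect. 3 studies the charts of a nondegenerate fibration, defines $\Delta_L$ and proves part (iii). Quantizations are constructed in Sect. 4, which also gives part (ii). The necessity of (1.1) is shown in Sect. 5. The proof of Theorem 1.2, in Sect. 6, is independent of Sections 3–5.

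## 2. Star products and their characteristic classes

### 2.1. Basic notions

Star products are bidifferential, with $[f,g]=\hbar\{f,g\}+O(\hbar^2)$ and $\{x,p\}=1$. Coefficients are real except in Sect. 6. An *equivalence* is an isomorphism $\mathrm{id}+O(\hbar)$ given by differential operators. A *unit* will always mean an element with positive leading term, that is, a star exponential $e^K$. We often omit the sign $\star$ in products of units.

Commuting elements $F_i=f_i+O(\hbar)$ have the functional calculus
$$g(F)(m)=\sum_\mu\frac{\partial^\mu g(f(m))}{\mu!}\,\big((F-f(m))^{\star\mu}\big)(m). \tag{2.1}$$
The sum is finite in each order of $\hbar$, since all the factors vanish at $m$ modulo $\hbar$. It is multiplicative in $g$, because an identity between differential operators can be checked on polynomials. Likewise, $2n$ elements which lift Darboux coordinates and satisfy the canonical commutation relations determine a unique equivalence with the Moyal product.

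### 2.2. The characteristic class

The following facts are in [De, GR]; see also [N].

**(A)** Two star products are equivalent if and only if their classes agree. Every self-equivalence is locally the conjugation $\operatorname{Ad}g$ by a unit.

**(B)** Let $T_\alpha$ be local equivalences from $\star$ to $\star_0$, with $T_\alpha T_\beta^{-1}=\operatorname{Ad}h_{\alpha\beta}$. Then $h_{\alpha\beta}h_{\beta\gamma}h_{\gamma\alpha}=e^{\kappa_{\alpha\beta\gamma}}$ for an $\mathbb R[[\hbar]]$-valued cocycle $\kappa$, and
$$\mathrm{cl}(\star)-\mathrm{cl}(\star_0)=\pm\hbar[\kappa].$$
The sign is universal.

**(C)** Let $\mathcal E_\alpha=\hbar\partial_\hbar+E_\alpha+O(\hbar)$ be local derivations of $\star$, where the $E_\alpha$ are Liouville vector fields. Write $\mathcal E_\alpha-\mathcal E_\beta=\hbar^{-1}\operatorname{ad}d_{\alpha\beta}$. Suppose that the Čech coboundary $\delta d$ does not depend on $\hbar$ and that $\hbar\mapsto-\hbar$ turns $\star$ into the opposite product. Then $\mathrm{cl}(\star)=[\omega]$, and $\delta d$ represents $\pm[\omega]$.

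Open covers will be refined without mention. We also note that a series of classes defined near a compact set $L$ and vanishing on $L$ vanishes on a single neighborhood of $L$. Indeed, $H^2(L)=\varinjlim H^2(U)$, and the neighborhoods $U$ can be chosen with $H^2(U)$ finite dimensional.

## 3. Nondegenerate fibrations and their charts

### 3.1. Local models

A *model* is a map $q=(q_1,\dots,q_n):\mathbb R^{2n}\to\mathbb R^n$ which is a product of blocks of the following kinds. We list each block with its *angles* $\theta$.

- Regular: $q=p$, with $\theta=x$.
- Elliptic: $q=(x^2+p^2)/2$, with $\theta=-\arg(x+ip)$.
- Hyperbolic: $q=xp$, with $\theta=\log|x|$ or $\theta=-\log|p|$.
- Focus–focus, where $x,p\in\mathbb R^2$: $q=(x_1p_1+x_2p_2,\ x_1p_2-x_2p_1)$, with $\theta=(\log|x|,\arg x)$ or $\theta=(-\log|p|,\arg p)$.

An index $j$ is *singular* if its block is not regular, and *periodic* if $\theta_j$ is an argument. A *side* $\varepsilon$ is a choice of one of the two alternatives in every hyperbolic and focus–focus block. The angles of a side are defined, up to constants, on a dense open set $R_\varepsilon$. There $(\theta,q)$ are local Darboux coordinates. They also satisfy the canonical relations for the Moyal product, since each $q_j$ has degree at most two and the angles of a focus–focus block depend on $x$ alone or on $p$ alone.

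**Definition 3.1.** A *chart centered at $m$* consists of Darboux coordinates centered at $m$ and coordinates on $B$ centered at $\pi(m)$ in which $\pi$ is a model. The fibration has *nondegenerate singularities* if every point is the center of a chart.

For real analytic systems this is equivalent to the usual condition on Hessians, by Vey's theorem [Ve]. The smooth counterpart is known as Eliasson's theorem. For smooth systems with hyperbolic blocks the usual condition is somewhat weaker than ours; see [SV, Theorem 4.15] and the discussion there. We use only Definition 3.1.

A chart can be *recentered* at any of its points $m'$. In each block where $m'$ has a nonzero component, take $\theta_j-\theta_j(m')$ and $q_j-q_j(m')$ as the coordinates of new regular blocks.

Let $\mathcal C$ be the sheaf of smooth functions which Poisson commute with all the $\pi^*f$. In a model, let $Z_j$ be the common zero set of the functions $q$ of the block containing $j$. Define ideals $\mathcal F_j\subset\mathcal C$ as follows. If $j$ is regular, $\mathcal F_j=\mathcal C$. If $j$ is periodic, $\mathcal F_j=0$. Otherwise $\mathcal F_j$ consists of the elements which are flat on $Z_j$.

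**Lemma 3.2.** *The following holds on any ball around the origin of a model.*

*(i) For $f\in\mathcal C$ there are unique $\partial_jf\in\mathcal C$ with $df=\sum\partial_jf\,dq_j$. The $\partial_i$ are commuting derivations and preserve every $\mathcal F_j$.*

*(ii) Fix a side. A smooth function $H$ satisfies $\{H,q_j\}\in\mathcal C$ for all $j$ if and only if*
$$H=f+\sum v_j\theta_j,\qquad f\in\mathcal C,\quad v_j\in\mathcal F_j. \tag{3.1}$$
*Every expression (3.1) extends smoothly to the ball.*

*Proof.* (i) A singular block has complex valued linear functions $z,w$ such that $zw$ is $q$, $2q$ or $q_1-iq_2$, and invariance of $f$ reads $zf_z=wf_w$. Smooth germs are flat over analytic germs [Ma, Ch. VI], so $f_z=wa$ and $f_w=za$ with $a$ smooth. This gives the formula for $df$. Uniqueness, invariance and commutativity hold on the regular set, hence everywhere.

It follows that the Taylor series of $f$ at any point $m$ is
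$$\sum_\mu\partial^\mu f(m)\,(q-q(m))^\mu/\mu!. \tag{3.2}$$
Pullback by $q$ is injective on formal series. So $f$ is flat at $m$ exactly when all $\partial^\mu f(m)$ vanish, which proves the claim about $\mathcal F_j$.

(ii) Put $v_j=\{H,q_j\}$. If $j$ is periodic, averaging over the flow of $q_j$ gives $v_j=0$. Let $j$ be singular and not periodic. At a point where the variables of its block vanish, $\{\cdot,q_j\}$ acts semisimply on jets. The jets of $v_j$ lie in its kernel and in its image, so they vanish. Every point of $Z_j$ is joined to such a point by a segment on which $q$, and hence each $\partial^\mu v_j$, is constant. Thus $v_j\in\mathcal F_j$.

For such $j$ and any $v_j\in\mathcal F_j$, the product $v_j\theta_j$ extends to a smooth function which is flat on $Z_j$. Finally $H-\sum v_j\theta_j$ commutes with $q$. The converse is clear. $\square$

In particular $\mathcal C$ is Poisson commutative. In a singular block, the Hamiltonian field of (3.1) is a smooth combination of the fields of the $q_j$, up to terms flat on $Z_j$. Its flow therefore preserves the sets $Z_j$ for singular $j$, and all the $R_\varepsilon$.

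Let $\mathcal N$ be the free $\mathcal C$-module with basis $1,\theta_1,\dots,\theta_n$. Its elements become functions on $R_\varepsilon$ once a side and determinations of the angles are chosen. The Poisson bracket makes $\mathcal N$ a Lie algebra, independently of these choices. Let $\mathcal N'$ be the submodule spanned by $1$ and the regular angles. It is the centralizer of the singular $q_j$, and its elements are smooth.

### 3.2. Changes of chart

Blocks can be reordered, and the sign of any nonelliptic singular $q_j$ can be reversed, by linear symplectic maps. We call these changes *elementary*. The scaling argument in the next proof was used for automorphisms of the models by Miranda and Zung [MZ].

**Lemma 3.3.** *Let $\phi$ be the transition germ between two charts with the same center.*

*(i) After an elementary change the models coincide and $\phi^*q_j-q_j\in\mathcal F_j$ for all $j$.*

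*(ii) Suppose that $\phi^*q_j=q_j$ for all singular $j$. Then $\phi$ preserves each $R_\varepsilon$. For suitable determinations of the arguments, each $\phi^*\theta_j-\theta_j$ is an element of $\mathcal N'$ which does not depend on $\varepsilon$.*

*Proof.* The symplectic maps $\phi_t(y)=\phi(ty)/t$, $0\le t\le1$, preserve $\mathcal C$, and $\phi_0$ is linear.

For singular $j$, the quadratic integral $\phi_0^*q_j$ is a combination of singular $q_i$ plus a quadratic form in the regular ones. The latter is the nilpotent part of a semisimple element, so it is zero. Thus $\phi_0$ matches the abelian Lie algebras spanned by the singular $q_j$, and hence their weights on $\mathbb C^{2n}$. The nonzero weights are $\pm i\lambda_j$, $\pm\lambda_j$ and $\pm\lambda_j\pm i\lambda_{j+1}$, according to the kind of block. So after an elementary change $\phi_0$ fixes every singular $q_j$.

Then $\phi_0$ acts on each singular block by $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$, which adds the same constants to the angles of both sides. On the regular part it is a linear map preserving the span of the $q_j$. The lemma therefore holds for $\phi_0$.

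Now write
$$\tfrac{d}{dt}\phi_t^*=\phi_t^*\circ\{H_t,\cdot\}. \tag{3.3}$$
The Hamiltonians $H_t$ have the form (3.1), so $\phi_t$ preserves $\mathcal F_j$ and $R_\varepsilon$. Applying (3.3) to $q_j$ and integrating gives (i). In case (ii) every $\phi_t$ fixes the singular $q_j$. Hence $H_t\in\mathcal N'$, the maps $\phi_t^*$ preserve $\mathcal N'$, and $\{H_t,\theta_j\}\in\mathcal N'$ does not depend on the side. Apply (3.3) to $\theta_j$ and integrate. $\square$

**Lemma 3.4.** *Let $L=\pi^{-1}(b)$. There is a class of charts centered on $L$, called normalized, with the following properties. Every point of $L$ is the center of one. Recentering at points of $L$ preserves the class. Two normalized charts with the same center have the same singular $q_j$, up to order.*

*Proof.* We may assume $L$ connected. In a chart, small neighborhoods of a point of $L$ map onto neighborhoods of $b$ in the set $Q=\{q_j\ge0,\ j\text{ elliptic}\}$. The germ of $Q$ at $b$ is therefore constant along $L$. We identify functions on $B$ which agree on it.

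Each singular block of a chart centered on $L$ gives a germ, or a pair of germs, at $b$. Call two blocks of the same kind equivalent if, after changes of sign, their periodic components agree and their other components differ by a function flat on the zero set of the block in $Q$. Such a change does not alter the zero set, so this is an equivalence relation. Choose a representative in every class, and call a chart normalized if its singular blocks are the chosen representatives. Stability under recentering is clear, and the last property follows from Lemma 3.3(i).

For existence, take any chart and adjust the signs. We must then replace $q_j$ by $q_j+e_j$, where $e_j\in\mathcal F_j$, and $e_j=0$ for regular $j$. The linear system
$$v_j+t\sum_iv_i\,\partial_ie_j=-e_j,\qquad 0\le t\le1,$$
has a unique solution in $\mathcal C$ near the origin, since the $\partial_ie_j$ vanish there. The system itself shows that $v_j\in\mathcal F_j$. The flow of $H_t=\sum v_j\theta_j$, defined as in (3.3), fixes the origin and satisfies $\phi_t^*(q+te)=q$. Its time one map gives the required chart. $\square$

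Cover $L$ by normalized charts $U_\alpha$ whose domains are balls. At $m\in L$, a side of a normalized chart centered at $m$ determines a side in every $U_\alpha$ containing $m$: in a hyperbolic or focus–focus block where $m$ is nonzero, exactly one of the two alternatives is defined at $m$. Different charts will always be compared using such *compatible* sides.

### 3.3. Shifts and the map $\Delta_L$

A *shift* on a subset of $M$ assigns to each of its points $m$ a vector $s(m)\in\operatorname{coker}d_m\pi$. We require that near $m$, in a chart centered at $m$, it is induced by a constant field $\sum s_j\,\partial/\partial q_j$, summed over the singular indices. By Lemma 3.3(i) this requirement does not depend on the chart.

Shifts form a sheaf $\mathcal S$, and we put $\Lambda_L=\Gamma(L,\mathcal S)$. For compact $L$ this space is finite dimensional, and its elements extend to a common neighborhood of $L$. For a fiber bundle it is zero.

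Let $\mathrm{Aff}$ be the sheaf of restrictions to $L$ of those smooth functions $a$ for which all $\{a,\pi^*f\}$ are locally constant on $L$. Such a function defines the vector $f\mapsto\{a,\pi^*f\}|_L$ in $T_bB$. A computation in a chart shows that the sequence of sheaves on $L$
$$0\to\mathbb R\to\mathrm{Aff}\to T_bB\to\mathcal S|_L\to0$$
is exact; the stalk of $\mathrm{Aff}$ at the center is spanned by $1$ and the regular angles. We define
$$\Delta_L:\Lambda_L\to H^2(L,\mathbb R)$$
as the composition of the two connecting homomorphisms.

For $s\in\Lambda_L$ put $\Theta_\alpha(s)=\sum s_j\theta_j$, summed over the singular indices of $U_\alpha$. By Lemma 3.3(ii) there are smooth $\Lambda_L^*$-valued functions $\Theta_{\alpha\beta}$ near $L$ which differ from $\Theta_\alpha-\Theta_\beta$ by locally constant functions. Hence
$$\tau_{\alpha\beta\gamma}=\Theta_{\alpha\beta}+\Theta_{\beta\gamma}+\Theta_{\gamma\alpha}$$
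is a constant cocycle. With the appropriate sign convention for $\Delta_L$,
$$\Delta_L(s)=[\tau(s)]. \tag{3.4}$$
Indeed, the bracket of $\Theta_{\alpha\beta}(s)$ with $\pi^*f$ is the derivative of $f$ along the difference of the two fields inducing $s$. This holds on a neighborhood of $L$. So for proper $\pi$ the same cocycle represents $\Delta_{L'}(s)$ on all nearby fibers $L'$.

*Proof of Theorem 1.1(iii).* Assume $L$ connected. The elliptic $q_j$ are singular at all points of $L$ and are common to all normalized charts. A shift induced by a single vector of $T_bB$ lies in $\ker\Delta_L$. Subtracting such a shift, we may assume that the elliptic components of $s$ vanish. Then $\Theta_\alpha(s)$ involves only logarithms, which are single valued. By Lemma 3.3(ii) we may take $\Theta_{\alpha\beta}(s)=\Theta_\alpha(s)-\Theta_\beta(s)$, and then $\tau(s)=0$. $\square$

## 4. Existence of quantizations

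In this section and the next, $\pi$ is as in Theorem 1.1.

**Theorem 4.1.** *A star product satisfying (1.1) admits a quantization of $\pi$.*

We first quantize a neighborhood of one fiber, then twist the result by a shift, and finally glue over the base.

### 4.1. Quantization of the models

Equip a model with the Moyal product. By Lemma 3.2(i), formula (2.1) for $F=q$ defines an operator $W=\mathrm{id}+O(\hbar)$ on $\mathcal C[[\hbar]]$. It is a series in the $\partial^\mu$ with coefficients in $\mathcal C[\hbar]$, so it maps each $\mathcal F_j[[\hbar]]$ onto itself. We have
$$Wq_j=q_j,\qquad W(ff')=Wf\star Wf',\qquad[\theta_j,Wf]=\hbar W\partial_jf.$$
These identities hold for polynomials in $q$, hence on the regular set, hence wherever they are defined. Since $[K,q_j]=\hbar\{K,q_j\}$, the image of $W$ is the commutant of the $q_j$.

On $R_\varepsilon$ extend $W$ to functions affine in the angles by
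$$\nu\Big(f+\sum v_j\theta_j\Big)=Wf+\frac12\sum\big(Wv_j\star\theta_j+\theta_j\star Wv_j\big).$$
This is the usual action of first order symbols on half-densities in the variables $q$. For regular polarizations, the Lie algebra of such elements is the main tool of [BD].

The map $\nu$ is even in $\hbar$ and does not depend on the determinations of the angles. Let $E$ be one half of the radial vector field, so that $\mathcal E=\hbar\partial_\hbar+E$ is a derivation of the Moyal product. For $a,a'$ independent of $\hbar$,
$$[\nu(a),\nu(a')]=\hbar\,\nu\{a,a'\},\qquad\mathcal E\nu(a)=\nu(Ea). \tag{4.1}$$
The first identity is the commutation rule for Lie derivatives of half-densities. The second holds because $Eq_j$ is a constant multiple of $q_j$, while $E\theta_j$ is a constant or $\theta_j/2$.

If $H$ has the form (3.1), then $\nu(H)$ extends smoothly to the ball. If $H\in\mathcal N'$, then $\nu(H)$ does not depend on the side.

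A *substitution* is an automorphism $\sigma=\exp(\hbar\sum v_j\partial_j)$ of $\mathcal C[[\hbar]]$, with $v_j\in\mathcal C[[\hbar]]$. It is determined by the elements $\sigma q_j\in q_j+\hbar\mathcal C[[\hbar]]$, which are arbitrary.

**Lemma 4.2.** *Let $\sigma,\sigma'$ be substitutions and $\sigma\sigma'^{-1}=\exp(\hbar\sum v_j\partial_j)$. A unit $g$ with $\operatorname{Ad}g\circ W\sigma'=W\sigma$ exists near the origin if and only if*
$$\sigma^{-1}q_j-\sigma'^{-1}q_j\in\mathcal F_j[[\hbar]]\quad\text{for all }j.$$
*These units are $\exp\nu(f+\sum v_j\theta_j)$, with $f\in\mathcal C[[\hbar]]$. The same holds modulo $\hbar^{N+1}$, with $g$ taken modulo $\hbar^N$.*

*Proof.* Since the $\partial_i$ preserve $\mathcal F_j$, the condition says that $v_j\in\mathcal F_j[[\hbar]]$. Taking logarithms, the equation for $g=e^K$ becomes $\operatorname{ad}K\circ W=\hbar W\circ\sum v_j\partial_j$. This is equivalent to $\{K,q_j\}=Wv_j$ for all $j$. By Lemma 3.2(ii) a smooth solution forces $v_j\in\mathcal F_j[[\hbar]]$. In that case $\nu(\sum v_j\theta_j)$ is a smooth solution, and any two solutions differ by an element of $\mathcal C[[\hbar]]$. The argument applies equally to truncated series. $\square$

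**Lemma 4.3.** *A transition $\phi$ between charts with the same center lifts to an isomorphism $T=\phi^*+O(\hbar)$ of Moyal algebras with $TW=W\phi^*$. If $\phi$ fixes the singular $q_j$, there is a lift with $T\nu=\nu\phi^*$ on every $R_\varepsilon$. This identity for a single $\varepsilon$ determines $T$.*

*Proof.* Elementary changes and $\phi_0$ are linear, so they act by Moyal isomorphisms. They commute with $W$ because they transform the $q_j$ linearly. Moreover $\phi_0^*\theta_j$ is an affine combination of the $\theta_i$ and $q_i$, so $\phi_0^*$ commutes with $\nu$.

Fix a side, take $H_t$ from (3.3), and solve
$$\tfrac d{dt}T_t=T_t\circ\hbar^{-1}\operatorname{ad}\nu(H_t),\qquad T_0=\phi_0^*.$$
On writing $T_t=P_t\phi_t^*$, one finds $P_t=\mathrm{id}+O(\hbar)$ by successive integrations. The $T_t$ are algebra isomorphisms. By (4.1), $T_t\,\nu\,(\phi_t^*)^{-1}$ does not depend on $t$, so $T_1\nu=\nu\phi^*$. If $\phi$ fixes the singular $q_j$, then $H_t\in\mathcal N'$, and the same $T_1$ serves for all sides.

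Finally, the identity prescribes $Tq_j$ and $T\theta_j$. This determines $T$ on the dense set $R_\varepsilon$, hence everywhere. $\square$

Recentering also lifts to Moyal algebras, since the new coordinates satisfy the canonical relations. This lift respects $W$, and it respects $\nu$ for compatible sides.

### 4.2. Quantization near a fiber

The maps $\nu$ of two different sides do not agree where both are defined. For this reason we glue along one fiber at a time, where compatible sides are available.

**Proposition 4.4.** *Near any fiber $L$ there is a star product $\star_0$, identified with the Moyal product in each normalized chart, for which the maps $\nu$ of compatible sides agree. In particular the maps $W$ define a single homomorphism $\rho_0$ on $\mathcal C[[\hbar]]$. Moreover $\mathrm{cl}(\star_0)=[\omega]$ and $[\omega]|_L=0$.*

*Proof.* At $m\in L\cap U_\alpha\cap U_\beta$, recenter both charts and apply Lemmas 3.4 and 4.3. This gives a unique germ of an equivalence $T_{\alpha\beta}$ matching the maps $\nu$ of compatible sides. A representative of this germ has the same property at nearby points of $L$, because sides compatible there are compatible at $m$.

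By uniqueness the germs fit together, satisfy the cocycle condition, and are even in $\hbar$. They glue the Moyal algebras over a neighborhood of $L$. A partition of unity identifies the result with a star product $\star_0$ which is reversed by $\hbar\mapsto-\hbar$.

Write $E_\alpha-E_\beta=\{H_{\alpha\beta},\cdot\}$. This field preserves $\mathcal C$. It kills every $q_j$ which is singular at $m$, since $E_\alpha q_j=E_\beta q_j=q_j$. Hence $H_{\alpha\beta}\in\mathcal N'$ at each $m\in L$, and $\nu(H_{\alpha\beta})$ is well defined and smooth. By (4.1),
$$\mathcal E_\alpha-\mathcal E_\beta=\hbar^{-1}\operatorname{ad}\nu(H_{\alpha\beta}),$$
as both derivations agree on the coordinates $q_j,\theta_j$. The cocycle $\delta\nu(H)=\delta H$ does not depend on $\hbar$, so (C) gives $\mathrm{cl}(\star_0)=[\omega]$.

All $E_\alpha\pi^*f$ vanish on $L$. So do all $\{H_{\alpha\beta},\pi^*f\}$, and $H_{\alpha\beta}$ is therefore locally constant on $L$. Thus $\delta H$ is a coboundary there and $[\omega]|_L=0$. $\square$

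This shows that the class $[\omega]$ satisfies (1.1). For a fiber bundle there are no sides and no normalization, and the same construction gives $\star_0$ and $\rho_0$ on all of $M$, with $\mathrm{cl}(\star_0)=[\omega]$.

### 4.3. Twisting by a shift

Let $c$ be a locally finite combination of shifts with coefficients in $C^\infty(B)[[\hbar]]$. In a chart it has components $c_j\in C^\infty(B)[[\hbar]]$ for singular $j$. Put $c_j=0$ for regular $j$ and define a substitution $\sigma_c$ by
$$\sigma_c^{-1}q_j=q_j-\hbar c_j.$$
A quantization has *type $c$* if near every point, in a chart centered there, some equivalence with the Moyal product takes it to $W\sigma_c$.

This notion does not depend on the chart. Indeed, by Lemmas 3.3(i) and 4.3, a change of chart modifies $\sigma_c^{-1}q_j$ by an element of $\mathcal F_j[[\hbar]]$, and Lemma 4.2 applies. Recentering shows in the same way that $W\sigma_c$ has type $c$ at all points near the center. By (A), two quantizations of type $c$ for one star product are locally conjugate.

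Now let $c\in(\Lambda_L\otimes C^\infty(B))[[\hbar]]$. Denote by $\sigma_\alpha$ the substitution $\sigma_c$ of the chart $U_\alpha$, and put $\rho_\alpha=\rho_0\sigma_\alpha$. Elements of $\Lambda_L^*$ are applied to $c$ by linearity.

**Lemma 4.5.** *Near $L$ there are units $g_{\alpha\beta}$ of $\star_0$ such that*
$$\operatorname{Ad}g_{\alpha\beta}\circ\rho_\beta=\rho_\alpha,\qquad g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}=\rho_\alpha\big(e^{\tau_{\alpha\beta\gamma}(c)}\big). \tag{4.2}$$

*Proof.* Write $\sigma_\alpha=\exp(\hbar\sum v_j\partial_j)$. On $R_\varepsilon$ choose local determinations of the angles and put
$$a_\alpha=\sum v_j\theta_j,\qquad u_\alpha=\exp\nu(a_\alpha).$$
Then $\operatorname{Ad}u_\alpha\circ\rho_0=\rho_\alpha$. If a constant $t$ is added to $\theta_j$, then
$$\frac{du_\alpha}{dt}=\hbar^{-1}[u_\alpha,q_j]=\hbar^{-1}u_\alpha\,\rho_0(q_j-\sigma_\alpha^{-1}q_j)=u_\alpha\,\rho_0(c_j).$$
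So $u_\alpha$ is multiplied on the right by $\rho_0(e^{tc_j})$. Let $k=\Theta_{\alpha\beta}-\Theta_\alpha+\Theta_\beta$, a locally constant element of $\Lambda_L^*$. It follows that
$$g_{\alpha\beta}=u_\alpha\,\rho_0(e^{k(c)})\,u_\beta^{-1}$$
does not depend on the determinations. These elements satisfy (4.2) where they are defined.

It remains to show that near $m\in L$ the element $g_{\alpha\beta}$ is smooth and independent of the side. Use a normalized chart centered at $m$ and the determinations provided by Lemma 3.3(ii). Then $a_\alpha$, $a_\beta$ and $k(c)$ are elements of $\mathcal N[[\hbar]]$ which do not depend on the side. By (4.1) and the Campbell–Hausdorff formula, which converges $\hbar$-adically,
$$g_{\alpha\beta}=\exp\nu(a)$$
for some $a\in\mathcal N[[\hbar]]$ which does not depend on the side either.

The substitution $\exp(\hbar\{a,\cdot\})=\sigma_\alpha\sigma_\beta^{-1}$ fixes every $q_j$ singular at $m$, because both charts have the same $q_j$ and the same $c_j$. Hence $a\in\mathcal N'[[\hbar]]$, and $\nu(a)$ is smooth and independent of the side. $\square$

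### 4.4. Proof of Theorem 4.1

Suppose first that $\pi$ is proper.

*Step 1: one fiber.* By (1.1) there is $s\in\Lambda_L[[\hbar]]$ with
$$\mathrm{cl}(\star)|_L=\pm\hbar\Delta_L(s), \tag{4.3}$$
the sign being that of (B). We claim that if $c-s\in(\ker\Delta_L\otimes C^\infty(B))[[\hbar]]$, then $\star$ admits a quantization of type $c$ near $L$.

By (3.4), $\tau(c)=\tau(s)+\delta k$ for a cochain $k$ with values in $C^\infty(B)[[\hbar]]$. The units $h_{\alpha\beta}=\rho_\alpha(e^{-k_{\alpha\beta}})g_{\alpha\beta}$ still conjugate $\rho_\beta$ to $\rho_\alpha$, and their triple product is the constant $e^{\tau(s)}$. Reglue $\star_0$ by the maps $\operatorname{Ad}h_{\alpha\beta}$. We obtain a star product for which the $\rho_\alpha$ form a quantization of type $c$. By (B) and Proposition 4.4, its class agrees with $\mathrm{cl}(\star)$ on $L$, and hence on a neighborhood of $L$. The claim follows from (A).

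*Step 2: a global type.* A solution of (4.3) extends to a neighborhood of $L$. By the remark after (3.4), it satisfies (4.3) on all nearby fibers. So $B$ has a locally finite open cover by sets $V_i$, with series of shifts $s_i$ on $\pi^{-1}(V_i)$ which satisfy (4.3) on every fiber over $V_i$.

Take a subordinate partition of unity $\chi_i$ and put $c=\sum\chi_is_i$. On any fiber the differences $s_i-s_{i'}$ lie in $(\ker\Delta_L)[[\hbar]]$. By Step 1 and properness, every point of $B$ has a neighborhood $V$ such that $\star$ admits a quantization of type $c$ on $\pi^{-1}(V)$.

For a fiber bundle this conclusion holds with $c=0$. Indeed, over a trivializing ball $V$ both $\mathrm{cl}(\star)$ and $[\omega]$ vanish, so $\star$ is equivalent to $\star_0$ there.

*Step 3: gluing.* Take an open cover of $M$ with quantizations $\rho_\alpha$ of type $c$ for $\star$, and units $g_{\alpha\beta}$ conjugating $\rho_\beta$ to $\rho_\alpha$. Each $\rho_\alpha$ extends by (2.1) to an isomorphism of $\mathcal C[[\hbar]]$ onto the commutant of its image, and conjugation respects these extensions. Therefore
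$$g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}=\rho_\alpha(e^{o_{\alpha\beta\gamma}})$$
for a cocycle $o$ with values in $\mathcal C[[\hbar]]$. Its class does not depend on the choices. By Step 2 it vanishes on each $\pi^{-1}(V)$.

The sheaves $R^k\pi_*(\mathcal C[[\hbar]])$ are modules over $C^\infty_B$, so they are acyclic. The Leray spectral sequence gives
$$H^2(M,\mathcal C[[\hbar]])=\Gamma\big(B,R^2\pi_*(\mathcal C[[\hbar]])\big).$$
Thus $[o]=0$, and we can choose the $g_{\alpha\beta}$ to form a cocycle.

For a partition of unity $\psi_\beta$ on $M$ put $g_\alpha=\sum_\beta g_{\alpha\beta}\star\psi_\beta$. These elements have positive leading terms and satisfy $g_{\alpha\beta}g_\beta=g_\alpha$. The homomorphisms $\operatorname{Ad}g_\alpha^{-1}\circ\rho_\alpha$ agree on overlaps and define a quantization of $\pi$. $\square$

## 5. Classification of the star products admitting a quantization

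The following converse of Theorem 4.1 completes the proof of Theorem 1.1.

**Theorem 5.1.** *If $\star$ admits a quantization $\rho$ of $\pi$, then (1.1) holds.*

We use the singular Poincaré lemma of Miranda and Vũ Ngọc [MV, Theorem 2.2]. In its statement $i,j$ run over the singular indices of a model, and the remaining variables are parameters.

*If smooth germs $r_j$ satisfy $\{q_i,r_j\}=\{q_j,r_i\}$, then $r_j=\{q_j,G\}+r_j'$ for smooth germs $G$ and $r_j'$ with $\{q_i,r_j'\}=0$.*

The same is then true with $i,j$ running over all indices. First remove the regular $r_j$ by the ordinary Poincaré lemma. The other $r_j$ are then independent of the regular angles, and one sets these angles to zero in $G$ and $r'_j$.

The next lemma is a finite order form of the semiclassical normal form of [VN].

**Lemma 5.2.** *Fix $N$ and a chart. Near its center, some equivalence with the Moyal product takes $\rho$ to $W\sigma'$ modulo $\hbar^{N+1}$, where $\sigma'$ is a substitution fixing the regular $q_j$.*

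*Proof.* Identify $\star$ with the Moyal product. Suppose that $\rho(q_j)=C_j+\hbar^kr_j+O(\hbar^{k+1})$, with $C_j\in\mathcal C[\hbar]$ and $k\ge1$. The $C_j$ commute with each other, and so do the $\rho(q_j)$. Hence $\{q_i,r_j\}=\{q_j,r_i\}$. Conjugation by $\exp(\hbar^{k-1}G)$ replaces $r_j$ by $r_j'\in\mathcal C$. After $N$ steps $\rho$ has the form $W\sigma'$ modulo $\hbar^{N+1}$. By Lemma 4.2 we can arrange that $\sigma'$ fixes the regular $q_j$. $\square$

*Proof of Theorem 5.1.* Fix $L=\pi^{-1}(b)$ and $N$. Cover $L$ by normalized charts carrying equivalences $T_\alpha$ from $\star$ to $\star_0$ such that $T_\alpha\rho\equiv\rho_0\sigma_\alpha'$ as in Lemma 5.2. Write $T_\alpha T_\beta^{-1}=\operatorname{Ad}h_{\alpha\beta}$, and let $\kappa$ be the cocycle of (B). Below, substitutions are taken modulo $\hbar^{N+1}$ and units modulo $\hbar^N$.

Let $\widehat{\mathcal O}$ be the ring of formal power series on $B$ at $b$. By (3.2), the quotient of $\mathcal C|_L$ by the functions flat on $L$ is the constant sheaf $\widehat{\mathcal O}$.

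Apply Lemma 4.2 at $m\in L\cap U_\alpha\cap U_\beta$. For $j$ singular at $m$, it shows that the Taylor series of $(q_j-\sigma_\alpha'^{-1}q_j)/\hbar$ and $(q_j-\sigma_\beta'^{-1}q_j)/\hbar$ agree modulo $\hbar^N$. These series therefore define a shift on $L$ with coefficients in $\widehat{\mathcal O}[\hbar]/\hbar^N$. By Borel's lemma it is the Taylor series of some $c\in\Lambda_L\otimes C^\infty(B)[\hbar]$.

Take $\sigma_\alpha$, $\rho_\alpha$ and $g_{\alpha\beta}$ from Lemma 4.5 for this $c$. Then $\sigma_\alpha$ and $\sigma'_\alpha$ agree up to functions flat on $L$. So $h_{\alpha\beta}g_{\alpha\beta}^{-1}$ conjugates $\rho_0$ to $\rho_0\exp(\hbar\sum v_j\partial_j)$, with all $v_j$ flat on $L$. The description of such units in Lemma 4.2 gives
$$h_{\alpha\beta}\equiv\rho_\alpha(e^{k_{\alpha\beta}})\,g_{\alpha\beta}$$
modulo functions flat on $L$, for a unique locally constant $k_{\alpha\beta}$ with values in $\widehat{\mathcal O}[\hbar]/\hbar^N$.

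By (4.2), $\kappa\equiv\tau(c)+\delta k$. Evaluating these power series at $b$, we get
$$[\kappa]|_L\equiv\Delta_L(c(b))\pmod{\hbar^N}.$$
By (B) and Proposition 4.4, $\mathrm{cl}(\star)|_L=\pm\hbar[\kappa]|_L$. Since $N$ is arbitrary, (1.1) follows. $\square$

**Example 5.3.** Let $\dim M=4$, and let $\pi$ be proper, with connected fibers and no hyperbolic blocks. A fiber is then a point, a circle, a regular torus, or a cycle of spheres joined at focus–focus points $m_1,\dots,m_k$, see [Z].

In the last case let $J$ generate the circle action near the fiber. The function $\Theta_\alpha(s)$ of a chart at $m_i$ has period $2\pi\,dJ(s(m_i))$ along the orbits. By (3.4), the value of $\Delta_L(s)$ on the sphere from $m_i$ to $m_{i+1}$ is, up to a common sign,
$$2\pi\big(dJ(s(m_{i+1}))-dJ(s(m_i))\big).$$
So $\operatorname{Im}\Delta_L$ consists of the classes vanishing on the sum of the spheres, which is homologous to a nearby regular fiber. Thus $\star$ admits a quantization of $\pi$ exactly when $\mathrm{cl}(\star)$ vanishes on the regular fibers. It need not vanish on the individual spheres.

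**Example 5.4.** Let $\Sigma$ be a closed symplectic surface of positive genus. Take a Morse function on it with one minimum, one maximum, and all saddles on one level $\Gamma$. Its product with the projection $T^2\to S^1$ is a fibration of $\Sigma\times T^2$, nondegenerate by [CV].

Let $0\ne a\in H^1(\Sigma)$, and let $\varphi$ be the coordinate along the fibers of $T^2\to S^1$. The class $a\cup[d\varphi]$ vanishes on all regular fibers, since the regular levels bound discs. It does not vanish on $\Gamma\times S^1$, since $H^1(\Sigma)$ injects into $H^1(\Gamma)$. By Theorem 1.1, a star product of class $[\omega]+\hbar\,a\cup[d\varphi]$ admits no quantization of this fibration.

## 6. An integrable system without quantization

Here we prove Theorem 1.2. The functions $h$ and $f_1$ are the symbols of the vector fields
$$\eta=x\partial_x+2y\partial_y,\qquad\xi=(x+y)\eta-6x^2\partial_y.$$
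Put $a=y+3x$ and $b=y-2x$. Direct computation gives
$$\xi x=(x+y)x,\qquad\xi a=(2y-x)a,\qquad\xi b=(2y+4x)b,\qquad[\xi,\eta]=-(x+2y)\eta. \tag{6.1}$$
Consequently $f_1$ Poisson commutes with each of
$$f_2=x^4ah^3,\qquad I=a^2b^3x^{-10},\qquad\vartheta=ab\,x^{-2}h.$$

The polynomial $f_1$ is not divisible by $x$, $a$, $b$ or $h$. So $f_1,f_2$ are coprime homogeneous polynomials. They form a regular sequence, and the map $(f_1,f_2)$ is flat. In particular they are functionally independent.

Since $\eta\log I=30x^2/(ab)$, the value of $f_2$ on the covector $d\log I$ is
$$f_2(d\log I)=30^3\,I^{-1}. \tag{6.2}$$
The obstruction will come from the different multiplicities, $2$ and $3$, of the two lines on which $I$ vanishes.

From now on $x,y$ have degree $1$, and $p_x,p_y,\partial_x,\partial_y$ have degree $-1$. Then $f_1,f_2,I,\vartheta$ have degrees $1,5,-5,0$. Let $\mathcal D$ be the ring of differential operators with coefficients in $\mathbb C[[x,y]]$.

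**Lemma 6.1.** *(i) A homogeneous rational function of $x,y$ killed by $\xi$ is a constant multiple of an integer power of $I$.*

*(ii) Let $A=\xi+g$ with $g\in\mathbb C[[x,y]]$. An operator in $\mathcal D$ of order $r\le2$ which commutes with $A$ is a polynomial of degree $r$ in $A$.*

*Proof.* (i) Let $u\neq0$ be such a function, of degree $e$. Then $u^5I^e$ is killed by $\xi$ and by $x\partial_x+y\partial_y$. These fields are generically independent, so $u^5I^e$ is constant. Its order along $a=0$ shows that $5$ divides $e$, and (i) follows.

(ii) Each homogeneous component of the principal symbol commutes with $f_1$. Write such a component as $\sum_{k+l=r}u_kf_1^k\vartheta^l$. The $u_k$ are homogeneous rational functions killed by $\xi$, and their degrees are consecutive integers. By (i) at most one of them is nonzero. So the component is a constant multiple of
$$I^{-j}f_1^k\vartheta^l=a^{l-2j}\,b^{l-3j}\,x^{10j-2l}\,f_1^kh^l$$
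for some integer $j$. This is a polynomial only if $3j\le l\le5j$. Since $0\le l\le2$, we get $j=l=0$. Thus the symbol is a constant multiple of $f_1^r$. Subtract that multiple of $A^r$ and use induction on $r$. $\square$

**Lemma 6.2.** *Let $X=\xi+\ell$, where $\ell$ is a complex linear form in $x,y$. No homogeneous operator $D\in\mathcal D$ of order $3$ with principal symbol $f_2$ commutes with $X$.*

*Proof.* Choose $\alpha,\beta\in\mathbb C$ with $\alpha(2y-x)+\beta(2y+4x)=-\ell$. On the sector $x>0$, $b>0$ consider
$$\psi_\lambda=a^\alpha b^\beta I^\lambda=a^{\alpha+2\lambda}\,b^{\beta+3\lambda}\,x^{-10\lambda},\qquad\lambda\in\mathbb C.$$
By (6.1), $X\psi_\lambda=0$. Suppose that $[X,D]=0$. The coefficients of $D$ are polynomials, so $D\psi_\lambda/\psi_\lambda$ is a homogeneous rational function of degree $5$, and it is killed by $\xi$. By Lemma 6.1(i),
$$D\psi_\lambda/\psi_\lambda=P(\lambda)\,I^{-1}. \tag{6.3}$$
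Here $P$ is a polynomial, of degree exactly $3$ by (6.2).

If $\beta+3\lambda\in\{0,1,2\}$, the left side of (6.3) has a pole of order at most $2$ along $b=0$. The pole of $I^{-1}$ there has order $3$, so $P(\lambda)=0$. This gives all three roots of $P$, and their differences are $\pm1/3$ and $\pm2/3$.

If $\alpha+2\lambda\in\{0,1\}$, the left side has a pole of order at most $1$ along $a=0$, while that of $I^{-1}$ has order $2$. So $P$ also has two roots which differ by $1/2$. This is a contradiction. $\square$

*Proof of Theorem 1.2.* Suppose that $[F_1,F_2]=O(\hbar^5)$. Near the origin the star product is equivalent to the normally ordered one. Pass to Taylor series, put $t=-\hbar$, and replace $p_x,p_y$ by $t\partial_x,t\partial_y$. This is a homomorphism to $\mathcal D[[t]]$.

A correction term $\hbar^jp^\mu$ with $j\ge1$ contributes an operator of order $|\mu|$ to the coefficient of $t^{j+|\mu|}$. Therefore
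$$F_1=tA_1+t^2A_2+\dots,\qquad F_2=tB_1+t^2B_2+t^3B_3+\dots,$$
where $A_1=\xi+g$ for a function $g$, the operator $B_1$ has order $0$, the operators $A_2,B_2$ have order at most $1$, and $B_3$ has order $3$ with principal symbol $f_2$. Subtracting a constant from $F_1$, we may assume $g(0)=0$.

The coefficient of $t^2$ in the commutator gives $[A_1,B_1]=0$. By Lemma 6.1(ii), $B_1$ is a constant, and we remove it. The coefficient of $t^3$ then gives $[A_1,B_2]=0$, so $B_2=cA_1+c'$ with constants $c,c'$. Replace $F_2$ by $F_2-ctF_1-c't^2$. This removes $B_2$ and does not change the principal symbol of $B_3$. The coefficient of $t^4$ now gives
$$[A_1,B_3]=0.$$

The component of lowest degree of $A_1$ is $X=\xi+\ell$, where $\ell$ is the linear part of $g$. The component $D$ of lowest degree of $B_3$ commutes with $X$. If $D$ has degree $d<5$, its order is at most $2$. By Lemma 6.1(ii) it is then a multiple of $X^d$ with $0\le d\le2$, and we remove it by subtracting that multiple of $A_1^d$ from $B_3$.

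After at most three such subtractions, the lowest component has degree $5$ and principal symbol $f_2$, and it commutes with $X$. This contradicts Lemma 6.2. $\square$

**Remark 6.3.** By the theorem of Garay and van Straten quoted in Sect. 1, the module $H^2(f)$ of the system (1.2) has torsion. Their hypothesis therefore cannot be omitted.
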